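\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,array}
\usepackage{hyperref}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\PO}{\mathrm{P}\Omega}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{thm}{Theorem}[section]
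\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Codegrees of finite simple groups]{A characterization of all finite nonabelian simple groups by their character codegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The codegree of an irreducible complex character $\chi$ of a finite group $G$ is the integer $|G:\ker(\chi)|/\chi(1)$. We prove that if $H$ is any finite nonabelian simple group and $G$ is a nontrivial finite group all of whose codegrees are codegrees of $H$, then $G\cong H$. This settles Qian's conjecture (Problem 20.79 of the Kourovka Notebook), together with the stronger form proposed by Hung and Moret\'o. We also show that a finite group with a nonabelian simple quotient $H$ is quasisimple if and only if all of its codegrees divide $|H|$.
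\end{abstract}

\maketitle

\section{Introduction}

To each irreducible complex character $\chi$ of a finite group $G$ one attaches its \emph{codegree}
\[\cod(\chi)=|G:\ker(\chi)|/\chi(1).\]
Chillag and Herzog \cite{CH} studied the quotients $|G|/\chi(1)$, and the present definition is due to Qian, Wang and Wei \cite{QWW}. We write $\cd(G)$ for the set of degrees, and $\cod(G)$ for the set of codegrees, of the irreducible characters of $G$. Note that $\cod(G/N)\subseteq\cod(G)$ whenever $N\unlhd G$.

Huppert \cite{Hup} conjectured that a nonabelian simple group is determined, up to an abelian direct factor, by its set of degrees. A counterexample, for $\PSL_4(5)$, was recently announced by Wang and Zheng (see the account in \cite[Section 3]{BY}). The analogue for codegrees was posed by Qian as Problem 20.79 in \cite{KM}.

\begin{conj}\label{conj}
A finite group having the same set of codegrees as a finite nonabelian simple group $H$ is isomorphic to $H$.
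\end{conj}

The first results on this problem treated individual families of small rank; see \cite{HM2,TV} for references. Hung and Moret\'o \cite{HM1} then proved that no nonabelian simple group has its codegree set contained in that of another. In \cite[Conjecture A]{HM2} they suggested that the inclusion $\cod(G)\subseteq\cod(H)$ should already force a nontrivial group $G$ to be isomorphic to $H$. They proved this for the alternating and sporadic groups and for several families of Lie type of bounded rank \cite[Theorem C]{HM2}. Tong-Viet \cite{TV} proved Conjecture~\ref{conj} for all exceptional groups of Lie type, for $\PSL_n(q)$ with $n\ge4$, and for $\PSp_4(q)$ and $\PSp_6(q)$. To our knowledge, the conjecture has remained open for the unitary, symplectic and orthogonal families. We prove it for every simple group, and in the stronger form.

\begin{theorem}\label{th:main}
Let $H$ be a finite nonabelian simple group and let $G$ be a nontrivial finite group. If $\cod(G)\subseteq\cod(H)$, then $G\cong H$.
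\end{theorem}

By the theorem of Hung and Moret\'o, such a group $G$ maps onto $H$. Most of the remaining argument uses only the fact that the codegrees of $G$ divide $|H|$, and this property turns out to characterize the covering groups of $H$.

\begin{theorem}\label{th:divide}
Let $G$ be a finite group having a nonabelian simple quotient $H$. Then every codegree of $G$ divides $|H|$ if and only if $G$ is quasisimple.
\end{theorem}

The main case of Theorem~\ref{th:divide} is the following statement, which is Conjecture B of \cite{HM2}.

\begin{theorem}\label{th:module}
Let $N$ be an abelian minimal normal $r$-subgroup of a finite group $G$, where $r$ is a prime. If $C_G(N)=N$ and $G/N$ is nonabelian simple, then $G$ has a faithful irreducible character $\chi$ with $\chi(1)_r<|N|$.
\end{theorem}

It then remains to distinguish $H$ from its proper covers. This was done in \cite[Theorem D]{HM2} for all simple groups except the even-dimensional orthogonal groups in odd characteristic. We settle that case.

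\begin{theorem}\label{th:orth}
Let $H=\PO^\epsilon_{2n}(q)$ with $n\ge4$ and $q$ odd, and let $G$ be a quasisimple group with $|Z(G)|=2$ and $G/Z(G)\cong H$. Then $G$ has a faithful irreducible character $\chi$ with $\chi(1)/2\notin\cd(H)$.
\end{theorem}

Let us outline the proofs. The reduction to a minimal normal subgroup $N$ follows \cite{HM2,TV}. So does the observation that in a counterexample to Theorem~\ref{th:module}, $|N|^2$ must divide $|G:N|$. As in those papers, we compare this with lower bounds for the dimensions of modules. What survives is, in essence, a classical group acting on its natural module. In \cite{TV} the linear groups are handled at this point by showing that the extension splits, and that method stops at the symplectic groups because the second cohomology group may be nonzero.

We avoid the cohomology of $N$ altogether. A suitable nontrivial character of $N$ is fixed by a classical subgroup $K$ of slightly smaller rank. Apart from a few small cases, the Schur multiplier of $K$ has order prime to $r$, so the character extends to the preimage of $K$ whether or not the extension splits. Inducing to $G$ produces the required character, because the $r$-part of the index of $K$ is less than $|N|$. For Theorem~\ref{th:orth} we use a Deligne--Lusztig character of large degree, in place of the characters of small degree used for most covers in \cite{HM2,TV}. A primitive prime divisor then determines the torus attached to any character of half that degree.

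\medskip\noindent
\textbf{Organization.} Section~\ref{sec:prelim} contains the results of Hung and Moret\'o that we use and a lemma on characters lying over an abelian normal subgroup. In Section~\ref{sec:modules} we examine the modules that are small enough to matter, and in Section~\ref{sec:ext} we prove Theorems~\ref{th:divide} and~\ref{th:module}. Theorem~\ref{th:orth} is proved in Section~\ref{sec:orth}, and Theorem~\ref{th:main} is deduced at the end of that section.

\medskip\noindent
\textbf{Notation.} All abstract groups are finite, and we use the classification of finite simple groups. Our references are \cite{Isaacs} for characters and \cite{KL} for simple groups. The $r$-part and $r'$-part of a positive integer $n$ are $n_r$ and $n_{r'}$. The Schur multiplier of a group $X$ is $M(X)$. For $N\unlhd G$, the set $\Irr(G|N)$ consists of the irreducible characters of $G$ whose kernels do not contain $N$. The Tits group is counted among the sporadic groups.

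\section{Preliminaries}\label{sec:prelim}

We use two earlier theorems on codegrees.

\begin{thm}[Hung--Moret\'o]\label{th:HM}
Let $H$ be a nonabelian simple group.
\begin{enumerate}
\item[(i)] If $S$ is a simple group with $\cod(S)\subseteq\cod(H)$, then $S\cong H$.
\item[(ii)] Suppose that $H$ is not $\PO^\pm_{2n}(q)$ with $n\ge4$ and $q$ odd. If $G$ is quasisimple, $|Z(G)|$ is prime and $G/Z(G)\cong H$, then $G$ has a faithful irreducible character $\chi$ with $\chi(1)/|Z(G)|\notin\cd(H)$.
\end{enumerate}
\end{thm}

\begin{proof}
These are \cite[Theorem B]{HM1} and \cite[Theorem D]{HM2}.
\end{proof}

Part (i) of the next lemma is the argument of \cite[Proposition 4.2]{HM2} and \cite[Lemma 2.3]{TV}. Parts (ii) and (iii) are what allow us to treat the natural modules.

\begin{lem}\label{lem:char}
Let $N\ne1$ be an elementary abelian normal $r$-subgroup of a group $G$.
\begin{enumerate}
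\item[(i)] Some $\chi\in\Irr(G|N)$ satisfies $\chi(1)_r^2\le|G:N|_r$.
\end{enumerate}
Suppose moreover that $N\le Y\le G$ and that $Y$ fixes a nontrivial character $\lambda\in\Irr(N)$.
\begin{enumerate}
\item[(ii)] If $r\nmid|M(Y/N)|$, then some $\chi\in\Irr(G|N)$ satisfies $\chi(1)_r\le|G:Y|_r$.
\item[(iii)] If $r\nmid|G:Y|$, the group $Y/N$ is perfect, and $r$ divides $|Z(Y/N)|$, then some $\chi\in\Irr(G|N)$ satisfies $\chi(1)_r^2<|G:N|_r$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N\le A\le G$ and $\psi\in\Irr(A|N)$. All irreducible constituents of $\psi^G$ lie in $\Irr(G|N)$, and their degrees, counted with multiplicity, add up to $|G:A|\psi(1)$. Hence
\begin{equation}\label{eq:induce}
\chi(1)_r\le|G:A|_r\,\psi(1)_r\quad\text{for some }\chi\in\Irr(G|N).
\end{equation}

(i) A Sylow $r$-subgroup $P$ of $G$ fixes some nontrivial $\lambda\in\Irr(N)$. Let $\psi\in\Irr(P)$ lie over $\lambda$. Then $N$ acts by scalars in a representation affording $\psi$, so $\psi(1)^2\le|P:N|$ by \cite[Corollary 2.30]{Isaacs}. Now apply \eqref{eq:induce} with $A=P$.

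(ii) The obstruction to extending $\lambda$ to $Y$ is an element of $H^2(Y/N,\mathbb{C}^\times)\cong M(Y/N)$; see \cite[Theorem 11.7]{Isaacs}. It is the image under $\lambda$ of the class of the extension in $H^2(Y/N,N)$, so its order divides $r$. It is therefore trivial, and $\lambda$ extends to a linear character $\psi$ of $Y$. Apply \eqref{eq:induce} with $A=Y$.

(iii) Choose $z\in Y$ such that $zN$ is a central element of order $r$ in $Y/N$. Since $\lambda$ is $Y$-invariant, the map $y\mapsto\lambda([z,y])$ is a homomorphism $Y\to\mathbb{C}^\times$ that is trivial on $N$. As $Y/N$ is perfect, this homomorphism is trivial. Let $P$ be a Sylow $r$-subgroup of $Y$. It is a Sylow $r$-subgroup of $G$ and contains $\langle z\rangle N$, and $\langle z\rangle N/\ker(\lambda)$ is central in $P/\ker(\lambda)$. Hence any $\psi\in\Irr(P)$ over $\lambda$ has $\psi(1)^2\le|P:N|/r$, and we conclude by \eqref{eq:induce}.
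\end{proof}

We recall the Schur multipliers of the simple groups of Lie type \cite[Theorem 5.1.4]{KL}. Let $H=L/Z(L)$, where $L$ is of simply connected type in characteristic $p$. Then $M(H)$ is the direct product of the $p'$-group $Z(L)$ and a $p$-group, and $L$ is the universal cover of $H$ when this $p$-group is trivial. The classical groups for which the $p$-group is nontrivial are
\begin{equation}\label{eq:mult}
\begin{gathered}
\PSL_2(4),\ \PSL_2(9),\ \PSL_3(2),\ \PSL_3(4),\ \PSL_4(2),\\
\PSU_4(2),\ \PSU_4(3),\ \PSU_6(2),\ \Sp_6(2),\ \Omega_7(3),\ \Omega_8^+(2).
\end{gathered}
\end{equation}
If $X$ is quasisimple, then $M(X)$ embeds in $M(X/Z(X))$.

Finally, let $a\ge2$ and $d\ge3$ be integers with $(a,d)\ne(2,6)$. By Zsigmondy's theorem \cite{Zsig} there is a prime modulo which $a$ has order $d$. Such a prime is odd and is called a primitive prime divisor of $a^d-1$.

\section{Small modules of quasisimple groups}\label{sec:modules}

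Throughout this section we assume the following.

\begin{hyp}\label{hyp}
The group $X$ is quasisimple, $H=X/Z(X)$, $r$ is a prime, and $V$ is a nontrivial irreducible $\FF_rX$-module of dimension $m$ such that $r^{2m}$ divides $|H|$.
\end{hyp}

For $X=H$, the first lemma is essentially contained in \cite[Proposition 4.3]{HM2}. We need it for covers as well, and we include a short proof.

\begin{lem}\label{lem:cross}
We have $m\ge5$, and $H$ is of Lie type in characteristic $r$. Moreover, $H$ is not a Suzuki or Ree group.
\end{lem}

\begin{proof}
The kernel of $X$ on $V$ is central, so $|H|$ divides $|\GL_m(r)|$. This has two consequences. First, $2m\le m(m-1)/2$, so $m\ge5$ and $r^{10}$ divides $|H|$. Second, $m$ is at least the order of $r$ modulo any prime divisor of $|H|$ other than $r$. Note also that $H$ has a nontrivial irreducible projective representation of degree at most $m$ over $\overline{\FF}_r$. The condition $r^{10}\mid|H|$ excludes the groups $\Sp_4(2)'$, ${\rm G}_2(2)'$ and ${}^2{\rm G}_2(3)'$.

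\smallskip\noindent
\textbf{Case $H\cong{\rm A}_n$.} Here $n\ge9$, so $m\ge n-2$ by \cite[Proposition 5.3.7]{KL}. But $|H|_r\le r^{n-1}$ and $n-1<2(n-2)$, a contradiction.

\smallskip\noindent
\textbf{Case $H$ sporadic.} We use only the group orders \cite{Atlas}. Since $r^{10}$ divides $|H|$, we have $r\in\{2,3\}$.

If $r=3$, then $H$ is one of ${\rm Th}$, ${\rm Fi}_{23}$, ${\rm Fi}_{24}'$, ${\rm B}$, ${\rm M}$. In these cases $|H|_3\le3^{20}$, and $|H|$ is divisible by $17$ or $19$. As $3$ is a primitive root modulo both primes, $m\ge16$, a contradiction.

Let $r=2$. The groups ${\rm He}$, ${\rm B}$, ${\rm M}$ have $2$-parts $2^{10}$, $2^{41}$, $2^{46}$. Their orders are divisible by $17$, $47$, $29$, which give $m\ge8$, $23$, $28$, respectively, and each of these is too large. Every other sporadic group with $2^{10}\mid|H|$ has $|H|_2\le2^{21}$ and has order divisible by $13$, $19$ or $23$. Then $m\ge11$, which is again too large.

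\smallskip\noindent
\textbf{Case $H$ of Lie type in characteristic $p\ne r$.} Write $H=\bG^F/Z(\bG^F)$, where $\bG$ is a simple simply connected algebraic group of rank $\ell$ with Weyl group $W$. Let $q$ be the common absolute value of the eigenvalues of $F$ on the character group of an $F$-stable maximal torus. (For the Suzuki and Ree groups, $q^2$ is the size of the field.) In all cases $q\ge2$.

A Sylow $r$-subgroup of $\bG^F$ normalizes an $F$-stable maximal torus \cite[II.5.19]{SS}, so $|H|_r\le(q+1)^\ell|W|_r$. The orders of the Weyl groups show that $|W|_r\le r^{2\ell-1}$. Thus $2m\le\ell\log_2(q+1)+2\ell-1$, that is,
\begin{equation}\label{eq:sylow}
2^{2m+1}\le(4(q+1))^\ell.
\end{equation}
The Landazuri--Seitz bounds \cite[Theorem 5.3.9 and Table 5.3.A]{KL} give $m\ge(q^\ell-1)/2$, unless $H$ is $\PSL_2(9)$, $\PSL_3(4)$ or $\PSU_4(3)$. None of these three groups has order divisible by $r^{10}$. Since $4(q+1)<q^4$, we obtain
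\[2^{2m+1}<q^{4\ell}\le(2m+1)^4,\]
whence $q^\ell\le2m+1\le15$. It follows that $\ell\le3$, and that the right-hand side of \eqref{eq:sylow} is at most $64$, $400$ or $1728$ according as $\ell=1$, $2$ or $3$. The left-hand side is at least $2^{11}$, a contradiction.

\smallskip\noindent
\textbf{Case $H\cong{}^2{\rm B}_2(r^f)$, ${}^2{\rm G}_2(r^f)$ or ${}^2{\rm F}_4(r^f)$, with $f\ge3$.} Put $d=4$, $6$, $12$, respectively. Then $|H|_r\le r^{df}$, and $|H|$ is divisible by a primitive prime divisor of $r^{df}-1$. Hence $m\ge df$, a contradiction.
\end{proof}

We now write $p=r$ and $H=L/Z(L)$. Here $L=\bG^F$, the group $\bG$ is simple and simply connected, and $F$ is a Frobenius endomorphism over $\FF_q$ with $q=p^f$. When $p=2$ we regard type $B_\ell$ as type $C_\ell$. The first half of the next proof is a version of the tensor product argument in \cite[Section 4]{TV}.

\begin{lem}\label{lem:natural}
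The group $X$ is a central quotient of $L$, and one of the following holds.
\begin{enumerate}
\item[(a)] There is a quasisimple subgroup $K\le L$ that fixes a nonzero vector of $V$ and satisfies $p\nmid|M(K/Z(K))|$ and $|L:K|_p<|V|$.
\item[(b)] $X=L$ is $\SL_5(2)$ or $\Sp_8(2)$, and $V$ is the natural module or its dual.
\end{enumerate}
\end{lem}

\begin{proof}
The subgroup $O_p(X)$ acts trivially on $V$, and $X/O_p(X)$ is a quotient of $L$. So $V$ is a nontrivial irreducible $\FF_pL$-module. Let $\nu$ be the number of positive roots of $\bG$. Then $|H|_p=q^\nu$, and so $2m\le f\nu$.

For a dominant weight $\mu$, let $U(\mu)$ be the irreducible $\bG$-module over $\bk=\overline{\FF}_p$ with highest weight $\mu$, and let $o(\mu)$ be the length of the orbit of $\mu$ under the Weyl group. Then $\dim U(\mu)\ge o(\mu)$. Also $o(\mu)\ge o(\omega_i)$ for each fundamental weight $\omega_i$ that occurs in $\mu$. The least value $D$ of $o(\mu)$ for $\mu\neq0$ is as follows.
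\[
\begin{array}{c|cccccccc}
 &A_{n-1}&B_\ell,\,C_\ell&D_\ell\ (\ell\ge4)&G_2&F_4&E_6&E_7&E_8\\ \hline
D&n&2\ell&2\ell&6&24&27&56&240\\
\nu&n(n-1)/2&\ell^2&\ell(\ell-1)&6&24&36&63&120
\end{array}
\]
In every case $D^2>\nu$.

\smallskip
(1) \emph{Reduction to a restricted weight.} The module $V\otimes\bk$ is the direct sum of the distinct Galois conjugates of an irreducible $\bk L$-module $U$ \cite[Theorem 9.21]{Isaacs}. If there are $e$ conjugates, then $m=e\dim U$, and $U$ is isomorphic to its $e$th Frobenius twist $U^{(p^e)}$. By Steinberg's theorems \cite{St},
\[U\cong\bigotimes_{i=0}^{f-1}U(\mu_i)^{(p^i)}\]
for uniquely determined $p$-restricted weights $\mu_i$. Moreover $U(\mu)^{(q)}\cong U(\tau\mu)$ as $L$-modules, where $\tau$ is the diagram symmetry associated with $F$. Hence the nonempty set $I=\{i\in\mathbb{Z}/f\mathbb{Z}:\mu_i\ne0\}$ is invariant under translation by $e$. In particular $s=|I|\ge f/e$, and so $m\ge fD^s/s$.

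If $s\ge2$, then $2m\ge fD^2>f\nu$, a contradiction. Thus $s=1$, and therefore $f$ divides $e$. After replacing $U$ by a Galois conjugate, we have $U=U(\mu)$ with $\mu\ne0$ restricted, and
\begin{equation}\label{eq:orbit}
2(e/f)\,o(\mu)\le2(e/f)\dim U\le\nu.
\end{equation}
If $\tau\mu\ne\mu$, then $U^{(q)}\not\cong U$, so $e\ge2f$.

\smallskip
(2) \emph{The weight $\mu$.} By \eqref{eq:orbit} we have $2D\le\nu$. Hence $\bG$ has type $A_{n-1}$ with $n\ge5$, type $B_\ell$ or $C_\ell$ with $\ell\ge4$, or type $D_\ell$ with $\ell\ge5$.

In type $A_{n-1}$ we have $o(\omega_i)=\binom ni\ge\nu$ for $2\le i\le n-2$, and $o(a\omega_1+b\omega_{n-1})=2\nu$ for $a,b>0$. In the other types, for $i\ge2$ we have $o(\omega_i)=2^i\binom\ell i$, except that the two half-spin weights of $D_\ell$ have orbits of length $2^{\ell-1}$. All these numbers exceed $\nu/2$. So, after reversing the numbering of the diagram in type $A_{n-1}$ if necessary,
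\[\mu=a\omega_1\quad\text{with }1\le a\le p-1.\]
If $L=\SU_n(q)$, then $\tau\mu\ne\mu$, so $e\ge2f$ and \eqref{eq:orbit} gives $n\ge9$.

\smallskip
(3) \emph{The subgroup $K$.} Delete the first node of the Dynkin diagram, together with the last node if $L$ is unitary. Let $\bK$ be the subgroup generated by the root subgroups of the remaining simple roots and their negatives. It is $F$-stable, and it fixes a highest weight vector of $U(a\omega_1)$. Therefore $K=\bK^F$ has a nonzero fixed vector on $V\otimes\bk$, and hence on $V$. Using $|V|\ge p^{eD}$, we obtain the following table.
\[
\begin{array}{l|l|l|l}
L&K&|L:K|_p&|V|\text{ is at least}\\ \hline
\SL_n(q),\ n\ge5&\SL_{n-1}(q)&q^{n-1}&q^n\\
\SU_n(q),\ n\ge9&\SU_{n-2}(q)&q^{2n-3}&q^{2n}\\
\Sp_{2\ell}(q),\ \ell\ge4&\Sp_{2\ell-2}(q)&q^{2\ell-1}&q^{2\ell}\\
\Spin_{2\ell+1}(q),\ \ell\ge4,\ q\text{ odd}&\Spin_{2\ell-1}(q)&q^{2\ell-1}&q^{2\ell}\\
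\Spin^\pm_{2\ell}(q),\ \ell\ge5&\Spin^\pm_{2\ell-2}(q)&q^{2\ell-2}&q^{2\ell}
\end{array}
\]
None of the groups $L/Z(L)$ in the table occurs in \eqref{eq:mult}, so $X$ is a central quotient of $L$. Statement (a) holds unless $K/Z(K)$ occurs in \eqref{eq:mult}, that is, unless $L$ is $\SL_5(2)$, $\Sp_8(2)$, $\Spin_9(3)$ or $\Omega_{10}^+(2)$.

For $\Spin_9(3)$, \eqref{eq:orbit} gives $\dim U\le8$, whereas the least dimension of a nontrivial module is $9$ \cite[Table 5.4.C]{KL}. For the other three groups $q=2$, so $a=1$ and $V$ is the natural module or its dual. If $L=\Omega_{10}^+(2)$, we replace $K$ by the stabilizer $\Sp_8(2)$ of a nonsingular vector. This group has trivial multiplier and index $2^4\cdot31$, so (a) holds. The two remaining groups give (b).
\end{proof}

\section{Noncentral extensions}\label{sec:ext}

\begin{prop}\label{prop:ext}
Let $N$ be an abelian minimal normal $r$-subgroup of a group $G$, and assume that $N\not\le Z(G)$ and that $G/N$ is quasisimple. Put $R/N=Z(G/N)$. Then $\chi(1)_r<|R|_r$ for some $\chi\in\Irr(G|N)$.
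\end{prop}

\begin{proof}
Let $X=G/N$ and $H=G/R$. Then $V=\Irr(N)$ is a nontrivial irreducible $\FF_rX$-module of order $|N|$. Suppose that
\begin{equation}\label{eq:contra}
\chi(1)_r\ge|R|_r\ge|N|\quad\text{for all }\chi\in\Irr(G|N).
\end{equation}
By Lemma~\ref{lem:char}(i), $|R|_r^2\le|G:N|_r=|R|_r|H|_r/|N|$. Hence $|N|^2\le|H|_r$, and Hypothesis~\ref{hyp} holds. We may therefore apply Lemmas~\ref{lem:cross} and~\ref{lem:natural}, with $p=r$.

In case (a) of Lemma~\ref{lem:natural}, let $Y/N$ be the image of $K$ in $X$. It is quasisimple with central quotient $K/Z(K)$, so $p\nmid|M(Y/N)|$, and it fixes a nontrivial character of $N$. By Lemma~\ref{lem:char}(ii), some $\chi\in\Irr(G|N)$ has
\[\chi(1)_p\le|G:Y|_p=|L:K|_p<|N|.\]
This contradicts \eqref{eq:contra}.

In case (b) we have $p=2$ and $|X|_2=|N|^2$. Let $Y/N$ be the centralizer in $X$ of a transvection. It has odd index, has center of even order, and fixes a nonzero vector of $V$. We check that it is perfect. For $X=\SL_5(2)$ it is $2^{1+6}{:}\SL_3(2)$, and the Frattini quotient of the extraspecial group is the sum of the natural $\SL_3(2)$-module and its dual. For $X=\Sp_8(2)$ it is $2^7{:}\Sp_6(2)$, where $2^7$ is the indecomposable orthogonal module, which has no nonzero trivial quotient. So $Y/N$ is perfect in both cases. Lemma~\ref{lem:char}(iii) now gives $\chi\in\Irr(G|N)$ with $\chi(1)_2^2<|X|_2=|N|^2$, again contradicting \eqref{eq:contra}.
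\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:module}]
As $C_G(N)=N$, the subgroup $N$ is noncentral and is the only minimal normal subgroup of $G$. So every member of $\Irr(G|N)$ is faithful. Apply Proposition~\ref{prop:ext}, in which $R=N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:divide}]
Suppose first that $G$ is quasisimple, and let $\chi\in\Irr(G)$ be nontrivial. Then $\ker(\chi)\le Z(G)$, and $Z(G)/\ker(\chi)$ is cyclic, say of order $z$. A generator of this group is represented by a scalar matrix of order $z$, whose determinant is $1$ because $G$ is perfect. Hence $z$ divides $\chi(1)$, and $\cod(\chi)=z|H|/\chi(1)$ divides $|H|$.

For the converse, let $G$ be a counterexample of minimal order, and choose $R\unlhd G$ with $G/R\cong H$. Clearly $R\ne1$.

We claim that $G$ has no quotient of the form $A\times H$ with $A\ne1$. Otherwise take a nontrivial $\alpha\in\Irr(A)$ and a prime $r$ dividing $\cod(\alpha)$. There is a nontrivial $\varphi\in\Irr(H)$ of degree prime to $r$. This is clear if $r\nmid|H|$, and otherwise it follows from $|H|=\sum_\varphi\varphi(1)^2$. Since $\varphi$ is faithful and $Z(H)=1$, we have $\ker(\alpha\times\varphi)=\ker(\alpha)\times1$. Thus $\cod(\alpha\times\varphi)=\cod(\alpha)\cod(\varphi)$, whose $r$-part exceeds $|H|_r$. This proves the claim.

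Since $G/(G'\cap R)\cong G/G'\times H$, the claim shows that $G$ is perfect. It also shows that every minimal normal subgroup $N$ of $G$ lies in $R$, as otherwise $G=R\times N$. By the minimality of $G$, the group $G/N$ is quasisimple with center $R/N$, so $[G,R]\le N$. As $G$ is not quasisimple, $[G,R]\ne1$. Therefore $N=[G,R]$ is the unique minimal normal subgroup of $G$, and all members of $\Irr(G|N)$ are faithful. Furthermore $N\not\le Z(G)$, since otherwise the three subgroups lemma would give $[G,R]=[G',R]=1$.

If $N$ is nonabelian, then some nontrivial $\theta\in\Irr(N)$ extends to a character $\chi$ of $G$ \cite[Theorems 2--4 and Lemma 5]{BCLP}. Then $\cod(\chi)=|G|/\theta(1)>|G:N|\ge|H|$, a contradiction. So $N$ is an abelian $r$-group for some prime $r$. For the character $\chi$ given by Proposition~\ref{prop:ext} we get
\[\cod(\chi)_r=|H|_r|R|_r/\chi(1)_r>|H|_r,\]
which is the final contradiction.
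\end{proof}

\section{Orthogonal groups of even dimension}\label{sec:orth}

In this section $q$ is a power of an odd prime $p$, $n\ge4$, $\epsilon=\pm1$, and $H=\PO^\epsilon_{2n}(q)$. The universal cover of $H$ is $L=\bG^F=\Spin^\epsilon_{2n}(q)$, where $\bG$ is simply connected of type $D_n$, and $|Z(L)|=\gcd(4,q^n-\epsilon)$. Let $\bG^*$ be the dual group, which is adjoint of type $D_n$. We write $F$ for its Frobenius endomorphism as well, and put $L^*=(\bG^*)^F$. For a semisimple element $s\in L^*$, let $\cE(L,s)$ be its rational Lusztig series, and set
\[\bC_s=C_{\bG^*}(s)^\circ,\qquad a(s)=|C_{L^*}(s):\bC_s^F|.\]
The series $\cE(L,s)$ partition $\Irr(L)$. We need the following standard facts.

\smallskip
(F1) The group $C_{\bG^*}(s)/\bC_s$ is abelian of order dividing $4$, and it is trivial if $s$ has odd order \cite[Proposition 14.20]{MT}.

\smallskip
(F2) All characters in $\cE(L,s)$ lie over the same character $\zeta_s$ of $Z(L)$ \cite[Lemma 2.2]{Malle}. Let $\bS$ be an $F$-stable maximal torus of $\bG^*$. Duality identifies $\bS^F$ with the character group of a maximal torus of $L$, and $s\mapsto\zeta_s$ is then restriction to $Z(L)$. In particular, $s\mapsto\zeta_s$ is a homomorphism from $\bS^F$ onto $\Irr(Z(L))$.

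\smallskip
(F3) The series $\cE(L,s)$ contains a character of degree prime to $p$, and every such character in $\cE(L,s)$ has degree
\[\frac{|L|_{p'}}{a(s)\,|\bC_s^F|_{p'}}.\]
Indeed, by Lusztig's Jordan decomposition \cite[Theorem 13.23 and Remark 13.24]{DM}, the degrees in $\cE(L,s)$ are the numbers $|L^*:C_{L^*}(s)|_{p'}\psi(1)$, where $\psi\in\Irr(C_{L^*}(s))$ lies over a unipotent character of $\bC_s^F$. The simple components of $\bC_s$ have type $A$ or $D$, and $p$ is odd, so the only unipotent character of $\bC_s^F$ of degree prime to $p$ is the trivial one \cite[Theorem 6.8]{Malle}. Any $\psi$ over the trivial character is linear by (F1).

\smallskip
(F4) The roots of $\bG^*$ with respect to an $F$-stable maximal torus $\bS$ are $\pm e_i\pm e_j$ for $1\le i<j\le n$, and $F$ acts on their real span as $qw$ for a signed permutation $w$ of the $e_i$. If the cycles of $w$ have lengths $k_i$ and signs $\eta_i$, then
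\[\prod_i\eta_i=\epsilon\qquad\text{and}\qquad|\bS^F|=\prod_i(q^{k_i}-\eta_i).\]
We call the list of pairs $(k_i,\eta_i)$ the type of $\bS$. Every list with $\sum k_i=n$ and $\prod\eta_i=\epsilon$ occurs. Moreover, $N_{L^*}(\bS)/\bS^F$ is isomorphic to the centralizer of $w$ in the Weyl group $W(D_n)$. See \cite[Section 3.3]{Carter}.

\smallskip
(F5) Let $\bC$ be a connected reductive $F$-stable subgroup of $\bG^*$ containing $\bS$, and suppose that $\bC$ has $b$ positive roots. Then $|\bC^F:\bS^F|_{p'}\ge(q-1)^b$. Indeed, the order polynomial of $\bS$ divides that of $\bC$ (see \cite[Section 25.1]{MT}). So this index is the value at $q$ of a product of cyclotomic polynomials of total degree $b$.

\medskip
Let $\delta\in\{\pm1\}$ satisfy $q\equiv-\delta\pmod4$. We fix an $F$-stable maximal torus $\bT$ of $\bG^*$, with $T=\bT^F$, and integers $k$ and $d$, as follows.
\[
\begin{array}{l|l|l|l|l}
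\text{Case}&\text{type of }\bT&|T|&k&d\\ \hline
\epsilon=-1&(n,-1)&q^n+1&n&2n\\
\epsilon=1,\ n\text{ odd}&(n,1)&q^n-1&n&n\\
\epsilon=1,\ n\text{ even},\ \delta=1&(n-1,1),(1,1)&(q^{n-1}-1)(q-1)&n-1&n-1\\
\epsilon=1,\ n\text{ even},\ \delta=-1&(n-1,-1),(1,-1)&(q^{n-1}+1)(q+1)&n-1&2n-2
\end{array}
\]
Thus $k\ge3$, and either $d=2k$, or $d=k$ is odd. The choice of $\delta$ ensures that
\begin{equation}\label{eq:2part}
|T|_2=|Z(L)|\quad\text{if $n$ is even.}
\end{equation}
Let $\rho$ be a primitive prime divisor of $q^d-1$. Then $\rho$ divides $|T|$.

\begin{lem}\label{lem:regular}
If $y\in L^*$ has order $\rho$, then $C_{\bG^*}(y)$ is a maximal torus of the same type as $\bT$.
\end{lem}

\begin{proof}
As $\rho$ is odd, $y$ is the image of an element of order $\rho$ in $\SO^\epsilon_{2n}(q)$. Let $y_1^{\pm1},\dots,y_n^{\pm1}$ be the eigenvalues of that element. This multiset is invariant under inversion and under taking $q$th powers. A primitive $\rho$th root of unity has exactly $2k$ images under the group generated by these two operations. Since $2n-2k\le2<2k$, there are exactly $2k$ eigenvalues different from $1$, and they are distinct. In particular at most one $y_i$ equals $1$. Hence $y_i\ne y_j^{\pm1}$ for $i\ne j$, and no root is trivial on $y$. By (F1), $\bS=C_{\bG^*}(y)$ is a maximal torus, and it is clearly $F$-stable.

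Since $\rho$ divides $|\bS^F|$, the type of $\bS$ contains a pair $(j,\eta)$ with $\rho\mid q^j-\eta$. Then $d$ divides $2j$, so $k$ divides $j$. As $2k>n$, we get $j=k$. The sign $\eta$ is determined by $q^k\equiv\eta\pmod\rho$. If $k=n-1$, the sign of the remaining cycle is determined by the product of the signs. So $\bS$ and $\bT$ have the same type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:orth}]
Write $G=L/Z_0$, where $Z_0$ has index $2$ in $Z(L)$, and let $\zeta$ be the character of $Z(L)$ with kernel $Z_0$. By (F2) there is a $2$-element $x\in T$ with $\zeta_x=\zeta$. Let $y\in T$ have order $\rho$, and put $s=xy$. Then $\zeta_s=\zeta$. Since $y$ is a power of $s$, Lemma~\ref{lem:regular} gives $C_{\bG^*}(s)=\bT$. By (F3), there is $\chi\in\cE(L,s)$ with
\[\chi(1)=|L|_{p'}/|T|.\]
Its kernel is $Z_0$, so $\chi$ is a faithful character of $G$.

Suppose that some $\varphi\in\Irr(H)$ has degree $\chi(1)/2$. View $\varphi$ as a character of $L$, say $\varphi\in\cE(L,t)$. Then $\zeta_t$ is trivial. As $\varphi(1)$ is prime to $p$, (F3) gives
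\[a(t)\,|\bC_t^F|_{p'}=2|T|.\]
By (F1), $a(t)$ is a power of $2$, so $\bC_t^F$ contains an element of order $\rho$. Let $\bS$ be the centralizer of this element in $\bG^*$. By Lemma~\ref{lem:regular}, $\bS$ is an $F$-stable maximal torus of the same type as $\bT$. It contains $t$, and hence $\bS\le\bC_t$. Since $|\bS^F|=|T|$, we obtain
\begin{equation}\label{eq:two}
a(t)\,|\bC_t^F:\bS^F|_{p'}=2.
\end{equation}

By (F5) and $q\ge3$, the group $\bC_t$ has at most one positive root. Let $w$ be the signed permutation attached to $\bS$. It preserves the root system of $\bC_t$. If this root system consisted of a single pair $\pm(e_i\pm e_j)$, then the permutation underlying $w$ would preserve $\{i,j\}$. That is impossible, because this permutation is a cycle of length $k\ge3$ with at most one fixed point. Therefore $\bC_t=\bS$, and \eqref{eq:two} gives $a(t)=2$.

Assume that $n$ is odd. Then $w$ is a signed $n$-cycle. Its centralizer in the group of all signed permutations has order $2n$ and contains $-1\notin W(D_n)$. So its centralizer in $W(D_n)$ has order $n$. As $C_{L^*}(t)$ normalizes $\bC_t=\bS$, (F4) shows that $a(t)$ divides $n$, a contradiction.

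Assume that $n$ is even. By (F2), $t$ lies in a subgroup of index $|Z(L)|$ in $\bS^F$, namely the kernel of $u\mapsto\zeta_u$. This subgroup has odd order by \eqref{eq:2part}. Hence $a(t)=1$ by (F1), again a contradiction.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $H$ be any nonabelian simple group, and let $G\ne1$ satisfy $\cod(G)\subseteq\cod(H)$. By Theorem~\ref{th:HM}(i), every simple quotient of $G$ is isomorphic to $H$. Every codegree of $G$ divides $|H|$, so $G$ is quasisimple by Theorem~\ref{th:divide}, and $G/Z(G)\cong H$.

Suppose that $Z(G)\ne1$. Passing to a quotient, we may assume that $|Z(G)|=r$ is prime. By Theorem~\ref{th:HM}(ii) and Theorem~\ref{th:orth}, there is a faithful $\chi\in\Irr(G)$ with $\chi(1)/r\notin\cd(H)$. On the other hand, $\cod(\chi)=r|H|/\chi(1)$ is greater than $1$ and belongs to $\cod(H)$. So it equals $|H|/\varphi(1)$ for some $\varphi\in\Irr(H)$, and then $\varphi(1)=\chi(1)/r$. This contradiction shows that $G\cong H$.
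\end{proof}

\begin{rem}
The simplicity of $H$ in Conjecture~\ref{conj} cannot be relaxed to quasisimplicity. For odd $q$ the center of $\Spin_8^+(q)$ is a Klein four-group, so every irreducible character has a central involution in its kernel. Triality permutes the three central involutions transitively, and hence $\cod(\Spin_8^+(q))=\cod(\Omega_8^+(q))$. What does follow from Theorem~\ref{th:divide} is that if $H$ is quasisimple, $\cod(G)\subseteq\cod(H)$, and $G$ maps onto $H/Z(H)$, then $G$ is a covering group of $H/Z(H)$.
\end{rem}

\end{document}
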